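# A short proof of Costin's theorem on Borel summation and Stokes phenomena

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove Costin's theorem on generalized Borel summation of transseries solutions of nonresonant rank one systems, together with its companion theorems on singularities, resurgence and Stokes transitions. No equation is solved on a Stokes line, and no two distributions are convolved. The statements on a Stokes line follow by integrating one connection formula term by term.

## 1. Known results and what is new

Costin [C] proved that the transseries solutions of a nonresonant rank one system are Borel summable, in an averaged sense, in every direction in which their exponentials decay. Their sums are exactly the solutions asymptotic to the formal power series solution. This is Theorem 3 in the arXiv version of [C]. Theorems 1, 4 and 5 there describe the Borel singularities, resurgence and the Stokes phenomenon. A textbook account is in [C2].

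The difficulty lies on the Stokes lines, where [C] solves the Borel-transformed equations in a space of "staircase distributions". This requires:

- a Banach convolution algebra structure on that space;
- uniform bounds for division by $p-\lambda$ in it;
- a local analysis of the convolution equation at its first singularity;
- a classification of its distributional solutions, and an induction over the later singularities;
- a proof that averaging commutes with convolution.

Parts of the theory have other treatments. Summable normal forms in nonsingular directions are constructed in [BD, DK]. Braaksma and Kuik [B, Ku, BK] extend the theory to difference equations and treat the resurgence relations for both kinds of equation. Sauzin [S] treats the planar saddle-node by Écalle's mould calculus. Kamimoto [Ka] proves resurgence of the power series solution without nonresonance, by estimating iterated convolutions.

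**What is new is the proof, which needs none of the five items above.** It has four steps.

1. The contraction principle gives a summable change of coordinates away from the Stokes line.
2. Its two lateral sums differ by a polynomial change of the integration constants.
3. Integrating this identity gives an expansion of each Borel transform, and a pointwise bound valid up to the Stokes line.
4. An elementary inequality converts that bound into Costin's distribution norms.

The only outside tools are elementary analysis, Laplace inversion and Watson's lemma.

Step 1 follows the standard method of [C, B, BD], and step 2 follows the sectorial viewpoint of [MR]. The integrals in step 3 are Écalle's majors [E]. I claim no priority for the principle that Stokes maps govern resurgence (compare [E, C, BK, KS]). The contribution is that steps 3 and 4 deliver the whole theorem, including the uniform estimates in distributions. My detailed comparison is with [C]; I have not had the full texts of [Ku, BK].

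## 2. Statements

Consider
$$y'+A(x)y=g(x,y),\qquad A(x)=\operatorname{diag}(\lambda_j+\beta_j/x),\quad y\in\mathbb C^n. \tag{1}$$
Here $\lambda_j\ne0$, $g$ is holomorphic at $(\infty,0)$, and $g(x,0)$ and $\partial_yg(x,0)$ are $O(x^{-2})$. This includes the prepared form in which [C] states its theorems. For $k\in\mathbb N^n$, where $0\in\mathbb N$, put
$$\omega_{jk}=\lambda_j-k\cdot\lambda,\qquad b_{jk}=\beta_j-k\cdot\beta .$$

Rotating $x$ brings any direction to $\mathbb R_+$, so we work there. Let $I=\{j:\Re\lambda_j>0\}$ and let $J$ be its complement. The weaker nonresonance condition of [C, §1.1.2] gives, in every direction:

**(H)** The $\lambda_j$, $j\in I$, are $\mathbb Z$-independent, and the $\omega_{jk}$, $k\in\mathbb N^I$, take at most one positive value.

If there is such a value $\omega$, then $\mathbb R_+$ is a *Stokes line*. After renumbering, $\omega=\omega_{1\kappa}$ with $1\in I$ and $\kappa_1=0$, and the pair $(1,\kappa)$ is unique. Put $d=e_1-\kappa$. The formulas of [C] are written for $\kappa=0$, $\lambda_1=1$.

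Let $(\psi_-,0)$ and $(0,\psi_+)$ be the largest such intervals in $(-\pi/2,\pi/2)$ that contain no $\arg\omega_{jk}$ with $k\in\mathbb N^I$.

**Transseries.** Fix positive integers $m_j$ such that $\beta'=\beta+m$ has positive real parts. The transseries is the formal solution
$$\sum_{k\in\mathbb N^I}C^ke^{-k\cdot\lambda x}x^{k\cdot m}\tilde y_k,\qquad \tilde y_k=x^{-k\cdot\beta'}u_k,\quad u_k\in\mathbb C[[1/x]]^n,$$
with $u_0=O(x^{-2})$ and $u_{e_j}=e_j+O(1/x)$. Comparing coefficients shows that the $u_k$ are unique. Let $Y_k$ be the Borel transform of $\tilde y_k$, defined by $x^{-\gamma}\mapsto p^{\gamma-1}/\Gamma(\gamma)$. Write $\mathcal P=\partial^{-1}$ for integration from $0$.

**Staircase distributions.** All distributions are on $\mathbb R$ and supported in $[0,\infty)$. Put $L^1_\nu=L^1(\mathbb R_+,e^{-\nu t}dt)$. Fix an integer $\mu\ge1$ and a step $\eta>0$. Costin's Banach space $\mathcal D'_{\mu,\nu}$ consists of the sums $f=\sum_{j\ge0}\Delta_j^{(\mu j)}$ of finite norm, where $\Delta_j$ is integrable and supported in $U_j=[j\eta,(j+1)\eta]$. The norm (up to a constant factor) and the Laplace transform are
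$$\|f\|=\sum_j\nu^{\mu j}\|\Delta_j\|_{L^1_\nu},\qquad \mathcal Lf(x)=\sum_jx^{\mu j}\int e^{-xt}\Delta_j(t)\,dt .$$

**Branches.** $Y_k^\pm$ denotes the limit of $Y_k(te^{\pm i\phi})$ as $\phi\downarrow0$. To define $Y_k^{\pm j\mp}$, follow the ray of argument $\pm\phi$ to a modulus $t_0\in(j\omega,(j+1)\omega)$, cross along a circular arc, and follow the ray of argument $\mp\phi$. Regard this branch as a function of $t=|p|$ and let $\phi\downarrow0$. Finally, put $Vf=\partial^{d\cdot m}f(\cdot-\omega)$, and $Y_k=0$ if $k$ has a negative entry.

**Theorem 1.** *Assume (H), with $\mathbb R_+$ a Stokes line. Fix $\mu\ge m_1$, $0<\eta<\omega$, $\alpha\in\mathbb C$ and $\delta>0$. Below, $\nu$ and $|x|$ are large, and all thresholds and implied constants are independent of $k$.*

**(a) Boundary values.** *Each $Y_k$ converges near $0$. It continues to the sectors $\psi_-<\arg p<0$ and $0<\arg p<\psi_+$, and from either side across $\mathbb R_+\setminus\omega\mathbb N$. On each compact interval in $(\psi_-,0]$ or $[0,\psi_+)$, the map $\phi\mapsto Y_k(\cdot\,e^{i\phi})$ is continuous in $\mathcal D'_{\mu,\nu}$, with norm $O(\delta^{|k|})$. If the interval omits $0$, the same holds in $L^1_\nu$.*

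**(b) Resurgence.** *The limits $Y_k^{\pm j\mp}$ exist in $\mathcal D'_{\mu,\nu}$ and have norm $O(\delta^{|k|})$, uniformly in $j$. There is a constant $S$ such that*
$$Y_k^{\pm j\mp}=\sum_{l=0}^{j}\binom{k_1+l}{l}(\pm S)^l\,V^lY^\mp_{k+ld}. \tag{2}$$
*This also holds between analytic functions past the crossing point. For $j=\infty$ the series converges in norm to $Y_k^\pm$.*

**(c) Summation.** *The average*
$$Y_k^\alpha=Y_k^++\sum_{j\ge1}\alpha^j\big(Y_k^{-j+}-Y_k^{-(j-1)+}\big) \tag{3}$$
*converges in $\mathcal D'_{\mu,\nu}$. (The balanced average is $\alpha=\frac12$.) In each closed subsector of $\Re x>0$, the function $\mathcal LY_k^\alpha$ is holomorphic, bounded by $\delta^{|k|}$, and asymptotic to $\tilde y_k$, uniformly in $k$. For $C\in\mathbb C^I$, the series*
$$y^\alpha(x,C)=\sum_kC^ke^{-k\cdot\lambda x}x^{k\cdot m}\mathcal LY_k^\alpha(x) \tag{4}$$
*converges uniformly to a solution of (1), for large $x$ in each such subsector on which $\Re(\lambda_jx)>0$ whenever $C_j\ne0$.*

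**(d) Converse.** *Every solution asymptotic to $\tilde y_0$ along $\mathbb R_+$ equals $y^\alpha(x,C)$ for a unique $C\in\mathbb C^I$. The same holds along any ray in $\Re x>0$ on which $\{j:\Re(\lambda_jx)>0\}=I$.*

**(e) Ordinary sums and Stokes transition.** *Let $y_k^\pm$ be the ordinary Laplace transforms along a ray $\arg p=\phi$ in the upper or lower sector, and let $y^\pm(x,C)$ be the corresponding sums (4). They satisfy (c) and (d) relative to the half-plane $\Re(xe^{i\phi})>0$. The bounds and asymptotics hold throughout $\Re(xe^{i\phi})>\nu$. Moreover*
$$y^\alpha(x,C)=y^+\big(x,C-\alpha SC^\kappa e_1\big)=y^-\big(x,C+(1-\alpha)SC^\kappa e_1\big). \tag{5}$$
*If $\mathbb R_+$ is not a Stokes line, then (e) holds with $S=0$, and $\phi=0$ is allowed.*

**(f) Classical Stokes phenomenon.** *Let $\kappa=0$. On paths near the positive or negative imaginary direction along which $|e^{-\lambda_1x}x^{1-\beta_1}|\to1$,*
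$$y^{1/2}(x,C_1e_1)=(C_1\pm S/2)\,e^{-\lambda_1x}x^{-\beta_1}e_1+O(x^{-2}).$$

The remaining assertions of [C] concern a single $Y_k$ in all directions. For these we use the hypothesis (a2) stated in [C].

**Theorem 2.** *Assume (H) in every direction, and that $\lambda_1,\dots,\lambda_n$ are $\mathbb Z$-independent. Then $Y_k$ is defined for all $k\in\mathbb N^n$, and the following hold.*

**(a)** *The function $p^{1-k\cdot\beta'}Y_k$ (or $Y_0$ itself, if $k=0$) is holomorphic on $\mathbb C$ cut along the rays $\omega_{jh}[1,\infty)$, $h\le k$, $h\ne e_j$. In a suitable staircase space, $\phi\mapsto Y_k(\cdot\,e^{i\phi})$ is continuous except for jumps in the directions of the cuts. For $k=0$, any $\mu\ge\max m_j$ and $\eta<\min|\lambda_j|$ will do.*

**(b)** *Rotate a cut onto $\mathbb R_+$. The singularities on either side of it are isolated points $\tau=(h-k)\cdot\lambda$, $h\in\mathbb N^n$. For small $q$ with $\pm\Im q>0$,*
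$$Y_k(\tau+q)=c\,\partial^{(h-k)\cdot m}\big[\chi^\pm Y_h(q)\big]+\text{holomorphic}, \tag{6}$$
*where $\chi^\pm=(1-e^{\pm2\pi i h\cdot\beta'})^{-1}$ if $h\cdot\beta'\notin\mathbb Z$, and $\chi^\pm=\mp(\log q)/2\pi i$ otherwise. If $\tau=l\lambda_1$, then $c=\binom{k_1+l}{l}(\pm S)^l$.*

**(c)** *$Y_k$ continues along every polygonal path from $0$ of length at most $\ell$ that, after its starting point, avoids the finite set*
$$\mathcal E(k,\ell)=\{(h-k)\cdot\lambda:\ h\in\mathbb N^n,\ |h|\le|k|+\ell/\min|\lambda_j|\}.$$

*For $k=0$, parts (a) and (b) need only (H) in every direction.*

Since $Y_{e_1}\sim e_1q^{\beta_1'-1}/\Gamma(\beta_1')$, formula (6) gives Costin's expression for $S$. It also shows that the points $l\lambda_1$, $l\ge1$, are regular for all $Y_k$ exactly when $S=0$. Section 8 lists the corrections made to the printed statements of [C].

## 3. Summation away from the Stokes line

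To treat both theorems at once, let
$$K=\Big\{k\in\mathbb N^n:\sum_{j\in J}k_j\le N\Big\},$$
and define $\psi_\pm$ using $K$. **For Theorem 1 take $N=0$, so that $K=\mathbb N^I$.** For Theorem 2, $N$ is arbitrary.

In both cases $k\mapsto k\cdot\lambda$ is injective on $K$. For $k\in K$ we have $\omega_{jk}=0$ only if $k=e_j$, and $\Re\omega_{jk}\le\text{const}-c|k|$ with $c>0$.

Let $D$ be the union of a small disc about $0$ and finitely many open sectors in the right half-plane whose closures contain no nonzero $\omega_{jk}$, $k\in K$. Then, for some $c>0$,
$$\operatorname{dist}(\omega_{jk},D)\ge c(1+|k|)\qquad(k\in K,\ k\ne e_j). \tag{7}$$

Let $\mathcal A$ consist of the series $u=a_0+a_1/x+\cdots$ such that the Borel transform $\hat u$ of $u-a_0$ is holomorphic on $D$ and
$$\|u\|=|a_0|+\sup_\phi\int_{D\cap e^{i\phi}\mathbb R_+}|\hat u(p)|\,e^{-\nu_0|p|}\,|dp|<\infty .$$
This is a Banach algebra. The product inequality is Fubini's theorem. Completeness holds because the norm controls local area integrals of $|\hat u|$, hence locally uniform convergence. Since $\|1/x\|\le1/\nu_0$, convergent power series in $1/x$ and in small elements of $\mathcal A$ are bounded by their majorant series, uniformly for large $\nu_0$.

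Let $\mathcal B$ be the Banach algebra of series $\sum v_kz^k$, $z\in\mathbb C^n$, with norm $\sum\|v_k\|r^{|k|}$. Vectors carry the maximum norm. Put
$$L\Phi=\partial_x\Phi-(\partial_z\Phi)Az+A\Phi,\qquad Z(x)=\operatorname{diag}(e^{-\lambda_jx}x^{-\beta_j}).$$
For $y=\Phi(x,Z(x)C)$, equation (1) becomes $L\Phi=g(x,\Phi)$. On the coefficient of $z^ke_j$, the operator $L$ acts as $L_{jk}=\partial_x+\omega_{jk}+b_{jk}/x$.

**Lemma 1.** *For small $r$ and large $\nu_0$, the series*
$$\Phi=\sum_{k\in K}u_kz^k+\sum_{e_j\notin K}z_je_j$$
*exists in $\mathcal B^n$, and $\|\Phi-z\|\le r/10$. The error $E=g(x,\Phi)-L\Phi$ lies in $\mathcal B^n$ and contains only monomials $z^k$ with $k\notin K$. Its linear coefficients lie in $x^{-2}\mathcal A^n$.*

*Proof.* Inverting $\partial_x+\omega_{jk}$ divides $a_0$ by $\omega_{jk}$ and $\hat u$ by $\omega_{jk}-p$. Since $b_{jk}=O(1+|k|)$, (7) and a Neumann series bound $L_{jk}^{-1}$ uniformly for $k\in K\setminus\{e_j\}$ and large $\nu_0$.

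For $k=e_j$ we have $L_{jk}=\partial_x$. The primitive of $x^{-2}u$ without constant term has Borel transform $-a_0-(p*\hat u)/p$. Its modulus is at most $|a_0|+\int_0^p|\hat u|\,|dp|$, so this primitive has norm at most $\|u\|/\nu_0$.

First put $u_0=x^{-2}w$. The equation for $w$ is
$$w=(\partial_x+A-2/x)^{-1}\big[x^2g(x,x^{-2}w)\big].$$
The inverse is bounded as above. The bracket is $O(1)$ at $w=0$ and has Lipschitz constant $O(\nu_0^{-2})$ on any fixed ball. The contraction principle gives a solution with $\|w\|=O(1)$.

Next write $g(x,u_0+\Psi)-g(x,u_0)=x^{-2}M\Psi+Q(\Psi)$, where $\|M\|=O(1)$ and $Q$ is at least quadratic. Let $T$ act on the coefficient of $z^ke_j$ by the inverses just described if $k\in K$, and by $0$ otherwise. Among series without a $z^0$ term, solve
$$\Psi=z+T\big(x^{-2}M\Psi+Q(\Psi)\big).$$
The series $Q(\Psi)$ has no linear terms, so it never meets the case $k=e_j$. On $\|\Psi\|\le2r$ the right side therefore has Lipschitz constant $O(\nu_0^{-1}+r)$, which we make at most $1/40$. The fixed point satisfies $\|\Psi-z\|\le r/20$.

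Take $\Phi=u_0+\Psi$. Then $E$ is the part of $x^{-2}M\Psi+Q(\Psi)$ with exponents outside $K$. Since $K$ is downward closed, the coefficients of $\Phi$ indexed by $K$ are the formal series $u_k$. ∎

The proof used only (7), that $K$ is downward closed, and that $D$ is open and star-shaped about $0$.

**Laplace transforms.** Suppose the ray $\arg p=\phi$ lies in $D$. For $x$ in $\Pi_\phi=\{\Re(xe^{i\phi})>\nu_0\}$, the map
$$u\mapsto a_0+\int_0^{\infty e^{i\phi}}e^{-xp}\hat u(p)\,dp$$
is a homomorphism of norm at most $1$, and it commutes with $\partial_x$. Varying $\phi$ within a sector gives analytic continuation. By Watson's lemma the sum is asymptotic to $u$, with each remainder constant bounded by a multiple of $\|u\|$. Denote the sums of $\Phi$ in the upper and lower sectors by $\Phi^\pm(x,z)$.

For $k\ne0$ put $P_k=p^{k\cdot\beta'-1}/\Gamma(k\cdot\beta')$. Then $Y_k=u_k(\infty)P_k+P_k*\hat u_k$, so $p^{1-k\cdot\beta'}Y_k$ is holomorphic on $D$. Fix $0<\rho<1$ with $\rho\le\min\Re\beta'_j$. The function $P_k$ is a convolution of $|k|$ factors $P_{e_j}$, each of $L^1_\nu$ norm $O(\nu^{-\rho})$. Hence, for $k\ne0$, $\nu\ge\nu_0$ and $x\in\Pi_\phi$,
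$$\|Y_k(\cdot\,e^{i\phi})\|_{L^1_\nu}\le(c_1\nu^{-\rho})^{|k|},\qquad |y_k^\pm(x)|\le(c_1|x|^{-\rho})^{|k|},\qquad y_0^\pm=O(x^{-2}). \tag{8}$$
Since $E$ vanishes on $z_J=0$, the function $y^\pm(x,C)=\Phi^\pm(x,Z(x)C)$ solves (1) for $C\in\mathbb C^I$, wherever $|Z(x)C|<r$.

## 4. Decaying solutions and the connection formula

Cauchy's inequality gives $\|\partial_z\Phi^\pm-1\|\le1/5$ on $|z|\le r/2$. So $\Phi^\pm(x,\cdot)$ is injective there, and by contraction its image contains $|y|\le2r/5$. In the coordinate $z$, equation (1) reads
$$z'+Az=R^\pm(x,z),\qquad R^\pm=(\partial_z\Phi^\pm)^{-1}E^\pm=O\big(|z_J|(|x|^{-2}+|z|)\big). \tag{9}$$
Also $R^\pm$ belongs to the ideal $\mathfrak I$ of functions that are $O(|z_J|^{N+1})$.

**Lemma 2.** *Let $y\sim\tilde y_0$ be a solution along a ray on which $\Re(xe^{i\phi})>0$ and $\Re(\lambda_jx)\le0$ for all $j\in J$. On any tail of the ray where its coordinate $z(x)$ is defined, $z(x)=Z(x)C$ for a unique $C\in\mathbb C^I$.*

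*Proof.* We have $|z|\le\frac54|y-y_0^\pm|$, so $z$ decays faster than every power of $t=|x|$. By (9), in the Euclidean norm,
$$\frac{d}{dt}|z_J|^2\ge-\frac ct|z_J|^2$$
for some $c$. Thus $t^c|z_J|^2$ is nondecreasing and tends to $0$. Hence $z_J=0$, and (9) becomes $z'+Az=0$. ∎

This proves the assertions of Theorem 1(e) about ordinary sums, including the case where $\mathbb R_+$ is not a Stokes line.

Now let $W$ be the finite set of pairs $(j,\kappa)$ with $\kappa\in K$ and $\omega_{j\kappa}>0$, and assume it is nonempty. Fix $0<\epsilon\le\pi/18$ with $4\epsilon<|\psi_\pm|$, and let $D$ contain the sectors $\epsilon/2<|\arg p|<4\epsilon$. For large real $a$, the functions $\Phi^\pm$ are defined on all rays
$$x=a+\xi e^{i\vartheta},\qquad \xi\ge0,\quad|\vartheta\pm2\epsilon|\le\pi/2+\epsilon .$$
On these rays $|x|\ge(a+\xi)/2$.

**Lemma 3.** *There is a polynomial map $\sigma(C)=C+\sum_WS_{j\kappa}C^\kappa e_j$ such that, for large real $x$,*
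$$\Phi^+(x,z)\equiv\Phi^-\big(x,Z\sigma(Z^{-1}z)\big)\pmod{\mathfrak I}. \tag{10}$$

*Proof.* The map $G=(\Phi^-)^{-1}\circ\Phi^+$ is holomorphic and bounded for $|z|<r/4$ and $|\arg(x-a)|\le\pi/2-\epsilon$. It carries one equation (9) to the other, so
$$LG=R^-(x,G)-(\partial_zG)R^+ .$$
For real $x$, a solution starting in $z_J=0$ stays there and decays exponentially. By Lemma 2, $G$ therefore preserves $z_J=0$. Hence $LG\in\mathfrak I$. For $k\in K$, the coefficient of $z^ke_j$ in $G$ is thus $S_{jk}e^{-\omega_{jk}x}x^{-b_{jk}}$, with $S_{jk}$ constant.

This coefficient is bounded in the whole sector. So $S_{jk}\ne0$ forces either $\omega_{jk}=0$ or $|\arg\omega_{jk}|\le\epsilon$, and the latter means $\omega_{jk}>0$. If $\omega_{jk}=0$, then $k=e_j$, and $S_{jk}=1$ because $\Phi^+-\Phi^-\to0$ as $x\to+\infty$. ∎

Write $\sigma(C)^h=\sum_kc_{kh}C^k$. Comparing coefficients in (10) gives, for all $k\in K$ and real $x\ge a$,
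$$y_k^+(x)=\sum_{h\in K}c_{kh}\,e^{-\tau x}x^s\,y_h^-(x),\qquad\tau=(h-k)\cdot\lambda,\quad s=(h-k)\cdot m. \tag{11}$$

The argument is symmetric in $+$ and $-$. In Theorem 1 the two maps are $C\mapsto C\pm SC^\kappa e_1$. By the binomial theorem, the terms of (11) are then $h=k+ld$, with coefficient $\binom{k_1+l}{l}(\pm S)^l$.

In general, put $\omega=\min_W\omega_{j\kappa}$, and take $\mu\ge\max_Wm_j$ and $0<\eta<\omega$. Let $\Omega\ni0$ be the additive semigroup generated by the $\omega_{j\kappa}$, $(j,\kappa)\in W$. In Theorem 1 it is $\omega\mathbb N$. In a nonzero term of (11), $h-k$ is a sum of vectors $e_j-\kappa$ with $(j,\kappa)\in W$. Hence $(\tau,s)$ is *admissible*, meaning
$$\tau\in\Omega,\qquad s\le\mu\lfloor\tau/\omega\rfloor .$$
Also $|c_{kh}|\le c_2^{|h|}$, and $c_{kh}=0$ unless $|k|\le|h|\deg\sigma$. So for each $\delta>0$ and all small enough $\delta_1$,
$$\sum_h|c_{kh}|\,\delta_1^{|h|}\lesssim\delta^{|k|}. \tag{12}$$
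From now on, constants in $\lesssim$ may depend on $\delta$, $a$ and $\nu$, but not on the indices or variables.

## 5. Integrating the connection formula

**Lemma 4.** *Let $k\in K$. The following statements, and their mirror images for the lower side, hold.*

*(i) $Y_k$ continues from above across $\mathbb R_+$, except at the points $\tau$ of (11). At each $\tau>0$, formula (6) holds with $c=c_{kh}$.*

*(ii) Given $\delta>0$, if $a$ is large, then for all integers $j\ge0$ and $v\ge\mu j$,*
$$|\mathcal P^vY_k(p)|\lesssim\delta^{|k|}e^{a\Re p}\operatorname{dist}(p,\Omega)^{\rho-1}\qquad\big(0<\arg p\le2\epsilon,\ \Re p\le(j+1)\eta\big). \tag{13}$$

*(iii) For $v\ge0$ and $t\in\mathbb R_+\setminus\Omega$,*
$$\mathcal P^vY_k(t+i0)=\sum_{\tau<t}c_{kh}\,\mathcal P^{v-s}Y_h(t-\tau-i0). \tag{14}$$

*Proof.* For $f=x^by_k^\pm$ with $b\in\mathbb Z$, define
$$\mathcal M[f](p)=\frac1{2\pi i}\int_a^{a+\infty e^{i\vartheta}}e^{px}f(x)\,dx,\qquad|\arg p+\vartheta-\pi|<\pi/2 .$$
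As $\vartheta$ varies, this defines a holomorphic function on $\epsilon<\arg p<2\pi+3\epsilon$ for the sign $+$, and on $-3\epsilon<\arg p<2\pi-\epsilon$ for the sign $-$.

*A bound.* Suppose $b\le0$. For large $a$, (8) gives $|f(x)|\lesssim\delta^{|k|}|x|^{-\rho}$ on the rays of integration. If $\pm2\epsilon\le\arg p\le2\pi\pm2\epsilon$, we can choose $\vartheta$ with $\Re(pe^{i\vartheta})\le-|p|\sin\epsilon$. Then
$$|\mathcal M[f](p)|\lesssim\delta^{|k|}e^{a\Re p}\int_0^\infty e^{-\xi|p|\sin\epsilon}\xi^{-\rho}\,d\xi\lesssim\delta^{|k|}e^{a\Re p}|p|^{\rho-1}. \tag{15}$$

*Inversion.* Laplace inversion, with the two halves of the line bent by Jordan's lemma, gives
$$\partial^bY_k(p)=\mathcal M[f](p)-\mathcal M[f](pe^{2\pi i})\qquad(\epsilon<\pm\arg p<3\epsilon). \tag{16}$$
For $b>0$ this follows by differentiating the case $b=0$. The left side is holomorphic for $0<\pm\arg p<3\epsilon$. Thus (16) continues $\mathcal M[f]$ to the whole cut plane $0<\arg p<2\pi$, and remains valid for $0<\pm\arg p<3\epsilon$.

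*The expansion.* Multiply (11) by $e^{px}x^{-v}$ and integrate over $[a,\infty)$:
$$\boxed{\ \mathcal M[x^{-v}y_k^+](p)=\sum_hc_{kh}\,\mathcal M[x^{s-v}y_h^-](p-\tau).\ } \tag{17}$$

To justify this, take $a$ so large that $x^\mu\le e^{(\omega-\eta)x/2}$ for $x\ge a$. If $\Re p\le(j+1)\eta$ and $\tau\ge(j+1)\omega$, admissibility gives
$$|e^{(p-\tau)x}x^{s-v}|\le\big(e^{-(\omega-\eta)x}x^\mu\big)^{\tau/\omega}\le e^{-(\omega-\eta)x/2}.$$
By (8) and (12), these terms sum to a function that is holomorphic and $O(\delta^{|k|})$ for $\Re p\le(j+1)\eta$. Only finitely many terms remain. So (17) holds for $\Re p<0$, and by continuation on the whole cut plane.

*Proof of (i).* Each term on the right of (17) continues across the cut from above, except at its own $\tau$. The term $\mathcal M[x^{-v}y_k^+](pe^{2\pi i})$ in (16) is holomorphic across $(0,\infty)$. This gives the continuation.

Near $q=0$, both $\mathcal M[y_h^-](q)$ and $\chi^+Y_h(q)$ satisfy $F(q)-F(qe^{2\pi i})=Y_h(q)$. Their difference is single-valued and, by (15), is $o(1/|q|)$. It is therefore holomorphic at $0$. Multiplication by $x$ corresponds to $\partial_q$, so $\mathcal M[x^sy_h^-]-\partial^s[\chi^+Y_h]$ is holomorphic too. Inserting this in (17) and (16) gives (6).

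*Proof of (ii).* The terms of (17) with $\tau\ge(j+1)\omega$ have just been bounded. The others have $s\le\mu j\le v$, so (15) applies to them at $p-\tau$. It also applies to the last term of (16). Sum these bounds using (12).

*Proof of (iii).* Take the jump of (17) across the cut at $t$, using (16) on both sides. The terms with $\tau>t$ have no jump. ∎

## 6. Proof of Theorem 1

Put $\zeta=\nu^\mu e^{-\nu\eta}$, which tends to $0$ as $\nu\to\infty$.

**Lemma 5.** *(i) Suppose $F_j=\mathcal P^{\mu j}f$ is integrable on $(-\infty,(j+1)\eta)$ for every $j$. If $\zeta e^{2\eta}\le1/3$, then*
$$\|f\|\le2\sum_j\zeta^j\|F_j\|_{L^1(U_j)} .$$

*(ii) Let $f\in\mathcal D'_{\mu,\nu}$. Then $\mathcal Lf$ is holomorphic and bounded by $\|f\|$ where $\Re x>\nu$ and $|x|^\mu e^{-\eta\Re x}<\zeta$. If $f$ is a derivative of finite order of a function in some $L^1_{\nu_1}$, then $\mathcal Lf$ is its usual Laplace transform for large real $x$.*

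*Proof.* (i) Define recursively
$$H_j=F_j-\sum_{l<j}\mathcal P^{\mu(j-l)}\Delta_l,\qquad\Delta_j=1_{U_j}H_j .$$
Then $H_{j+1}=\mathcal P^\mu(H_j-\Delta_j)$, so by induction $H_j$ vanishes for $t<j\eta$. Hence $f=\sum\Delta_j^{(\mu j)}$. Conversely, every staircase decomposition satisfies this recursion.

For $l<j$,
$$\|\mathcal P^v\Delta_l\|_{L^1(U_j)}\le\frac{((j-l+1)\eta)^v}{v!}\|\Delta_l\|_1\le e^{2\eta(j-l)}\|\Delta_l\|_1 .$$
So each partial sum $X$ of $\sum\zeta^j\|\Delta_j\|_1$ satisfies $X\le\sum\zeta^j\|F_j\|_{L^1(U_j)}+X/2$. Finally, $\|f\|\le\sum\zeta^j\|\Delta_j\|_1$.

(ii) In the stated region, $|x^{\mu j}e^{-xt}|\le\nu^{\mu j}e^{-\nu t}$ for $t\ge j\eta$. This proves the first claim. For the second, take $\nu_1\ge1$. For large $j$ the norms $\|H_j\|_{L^1_{\nu_1}}$ are finite, and nonincreasing by the recursion. The usual transform of $f$ differs from the sum of the first $j$ terms of $\mathcal Lf$ by
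$$x^{\mu j}\int e^{-xt}H_j\,dt=O\big((x^\mu e^{-(x-\nu_1)\eta})^j\big),$$
which tends to $0$ as $j\to\infty$ when $x$ is large. ∎

**Boundary values.** Put $f_\phi(t)=Y_k(te^{i\phi})$. Away from $\phi=0$, the bounds of §3 give the bound in (a) in $L^1_\nu$, and continuity there after increasing $\nu$. By Lemma 5(i), each $L^1_{\nu_1}$ embeds continuously in $\mathcal D'_{\mu,\nu}$ for large $\nu$.

Near $\phi=0$ we also treat the translates $V_{\tau,s}f_\phi=\partial^sf_\phi(\cdot-\tau)$, with $(\tau,s)$ admissible. The primitive $\mathcal P^{\mu j}V_{\tau,s}f_\phi$ vanishes for $t<\tau$. For $\tau<t<(j+1)\eta$ it equals
$$e^{-i(\mu j-s)\phi}\,(\mathcal P^{\mu j-s}Y_k)\big((t-\tau)e^{i\phi}\big).$$
With $l=\lfloor\tau/\omega\rfloor\le j$, we have
$$\mu j-s\ge\mu(j-l),\qquad t-\tau\le(j-l+1)\eta. \tag{18}$$
So (13) bounds this primitive by a constant times $\delta^{|k|}w(t)$, where
$$w(t)=e^{at}\operatorname{dist}(t,\Omega)^{\rho-1}.$$

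The number of points of $\Omega$ in $[0,t]$ grows at most polynomially. Hence $\sum_j\zeta^j\int_0^{(j+1)\eta}w<\infty$ for large $\nu$. The primitives converge pointwise off $\Omega$ as $\phi\to0\pm$. Lemma 5(i) and dominated convergence give
$$V_{\tau,s}f_\phi\to V_{\tau,s}Y_k^\pm\ \text{ in }\mathcal D'_{\mu,\nu},\qquad\|V_{\tau,s}Y_k^\pm\|\lesssim\delta^{|k|}, \tag{19}$$
with the bound uniform in $(\tau,s)$. The case $\tau=s=0$ completes (a).

**Resurgence.** By (12) and (19), the series $\sum_hc_{kh}V_{\tau,s}Y_h^-$ converges absolutely, and its partial sums are $O(\delta^{|k|})$. By (14), its $\mu j$-th primitive agrees with that of $Y_k^+$ on $t<(j+1)\eta$, for every $j$. So its sum is $Y_k^+$.

Now let $g_\phi(t)$ be the branch that crosses downwards at $t_0$. Let $F_v$ be the continuation of $\mathcal P^vY_k$ along the same path. By (14), past the crossing,
$$F_v(p)=\sum_{\tau<t_0}c_{kh}\mathcal P^{v-s}Y_h(p-\tau).$$
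For $v=0$ this is the analytic form of (2). By (13) and (18), $F_{\mu j}=O(w(t))$ along the path for $t<(j+1)\eta$ and small $\phi$. For $t>t_0$, repeated integration gives
$$\mathcal P^vg_\phi(t)=e^{iv\phi}F_v(te^{-i\phi})+\sum_{b=1}^v\frac{(t-t_0)^{v-b}}{(v-b)!}\Big[e^{-ib\phi}F_b(t_0e^{i\phi})-e^{ib\phi}F_b(t_0e^{-i\phi})\Big].$$
Each bracket tends to $0$ with $\phi$. The brackets are uniformly bounded, by (13) for large $b$ and by continuity for the finitely many others. So the sum is $O(e^t)=O(w(t))$ and tends to $0$. Dominated convergence again gives $g_\phi\to\sum_{\tau<t_0}c_{kh}V_{\tau,s}Y_h^-$ in norm. With the mirror argument, this proves (b).

**Summation.** By Lemma 5(ii),
$$\mathcal L(V_{\tau,s}f_\phi)(x)=e^{-\tau x}x^se^{-i\phi}\,y_k^\pm(xe^{-i\phi})$$
for large real $x$. By analyticity this holds on a half-line independent of small $\phi$. Letting $\phi\to0\pm$ gives $\mathcal L(V_{\tau,s}Y_k^\pm)=e^{-\tau x}x^sy_k^\pm$.

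By (2) and (3),
$$Y_k^\alpha=\sum_{l\ge0}\binom{k_1+l}{l}(-\alpha S)^lV^lY^+_{k+ld}.$$
This converges in norm by (19) and (12), with $S$ replaced by $-\alpha S$. Apply $\mathcal L$ termwise. As in (11), we find that $x^{k\cdot\beta'}\mathcal LY_k^\alpha$ is the coefficient of $z^k$ in
$$\Phi^\alpha(x,z)=\Phi^+\big(x,\ z-\alpha Se^{-\omega x}x^{-d\cdot\beta}z^\kappa e_1\big).$$

Given a closed subsector of $\Re x>0$, choose $\phi>0$ so small that it is also a closed subsector of $\Re(xe^{i\phi})>0$. There $\Phi^\alpha-\Phi^+$ is exponentially small, uniformly for $|z|\le r/2$. Cauchy's inequalities transfer the bounds (8) and the uniform asymptotics from $y_k^+$ to $\mathcal LY_k^\alpha$.

The series (4) is the Taylor series of $\Phi^\alpha$ evaluated at $z=Z(x)C$, which tends to $0$. It therefore converges uniformly, and its sum is the solution $y^+(x,C-\alpha SC^\kappa e_1)$. This proves (c). Together with (10) it proves (5), which completes (e).

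**Converse.** Since $\kappa_1=0$, the map $C\mapsto C-\alpha SC^\kappa e_1$ is a bijection of $\mathbb C^I$. So (d) follows from Lemma 2.

**Classical Stokes phenomenon.** By (5),
$$y^{1/2}(x,C_1e_1)=\Phi^\mp\big(x,(C_1\pm S/2)e^{-\lambda_1x}x^{-\beta_1}e_1\big).$$
The function $\Phi^\mp$ is defined near $\arg x=\pm\pi/2$, and $\Phi^\mp(x,z)=z+O(|x|^{-2}+|z|^2)$. On the given paths $z=O(1/x)$, which proves (f). ∎

## 7. Proof of Theorem 2

**(a)** Apply Lemma 1 with the finite set $\{h:h\le k\}$ in place of $K$, and any star-shaped $D$ at positive distance from the cuts. This gives holomorphy, and continuity in $\phi$ off the directions of the cuts.

In each of those finitely many directions, choose $N$ with $k\in K$. The proof of (19) applies for any $N$ and gives the one-sided limits. For $k=0$ take $N=0$; the cut in direction $\lambda_j$ then has $\omega=|\lambda_j|$.

**(b)** Formula (6) is Lemma 4(i). Suppose $\tau=l\lambda_1$, so that $h-k=le_1$. A contribution to $c_{kh}$ writes $le_1$ as a sum of vectors $e_j-\kappa$ with $(j,\kappa)\in W$.

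Adding coordinates shows that at least $l$ of these vectors have $\kappa=0$. They have $j=1$, because $\lambda_1$ is the only positive eigenvalue. They already account for all of $\tau$, so there are no others. Thus $c_{kh}=\binom{k_1+l}{l}S_{10}^{\,l}$.

Finally, $S_{10}$ is determined by $G(x,0)$. This point lies in $z_J=0$, where $\Phi^\pm$ do not depend on $N$. Hence $S_{10}=S$, and the corresponding constant on the lower side is $-S$.

**(c)** We show that a principal or lateral germ of $Y_k$ at $p_0$ continues along every polygonal path from $p_0$ of length at most $\ell-|p_0|$ that avoids $\mathcal E(k,\ell)$.

Adding coordinates as above gives $|h|\le|k|+|\tau|/\min|\lambda_j|$ in every nonzero term of (11). Hence
$$\tau+\mathcal E(h,\ell-|\tau|)\subset\mathcal E(k,\ell),$$
and the path avoids every singularity of Lemma 4(i).

When the path crosses a cut at $p_1$, (14) expresses the germ as the principal germ on the other side, plus finitely many multiples of $\partial^sY_h(p-\tau)$. For these, $\tau\ne0$ and $|p_1-\tau|=|p_1|-|\tau|$. Each new term poses the same continuation problem, with $(k,\ell)$ replaced by $(h,\ell-|\tau|)$.

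The quantity $|k|+\ell/\min|\lambda_j|$ never increases, so all indices stay in a finite set. The numbers $|\tau|$ are therefore bounded below, and the recursion terminates. ∎

## 8. Relation to the printed statements

Theorems 1 and 2 contain Theorems 1, 3, 4 and 5 of [C], with the following corrections.

1. **Misprints.** Formula (3) is the average $\mathcal A_\alpha$ used in the proofs of [C, §2.1.6]; the formula in its §1.3 prints $Y^-$ for $Y^{-j+}$. The prefactor $x^{k\cdot m}$ in (4), the factor $\chi^\pm$ in (6) and the power $x^{-\beta_1}$ in Theorem 1(f) are those forced by the normalization of $\tilde y_k$.

2. **Domains.** On a Stokes line, the estimates hold in closed subsectors, as with the sector $S_x$ of [C]. They need not hold in a whole half-plane. Suppose $\kappa=0$, $\Re\beta_1<0$ and $S\ne0$. By (5), $\mathcal LY_0^{1/2}$ does not tend to $0$ along a curve on which $|e^{-\lambda_1x}x^{-\beta_1}|$ is a small constant, although $\Re x\to\infty$ there.

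3. **Singular points.** The list in [C, Theorem 1] must be enlarged, as in Theorem 2. Take $n=3$ and $g=(x^{-b},x^{-b},y_1y_2)$, with $b$ a large integer and $\Re\beta_j<0$. Take generic eigenvalues with $\lambda_1=1$, $0<\arg\lambda_2<\pi/2$ and $\Re\lambda_3<0$. The first two equations are Euler equations with nonzero Stokes constants, and $u_{e_1+e_2}\ne0$. By (2) and (6), the branch
$$Y_0^{-1+}(p)=Y_0(p)-S\,\partial^{m_1}Y_{e_1}(p-1)$$
is singular at $1+\lambda_2$, which is not an integer multiple of an eigenvalue.

The auxiliary results of [C] on the convolution algebra and on its general solutions are neither used nor reproved here.
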